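\documentclass[a4paper]{amsart}

\usepackage{amssymb,mathtools,stmaryrd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{qst}[lma]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PPbar}{\overline{\mathbb{P}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\ihom}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\counit}{e}

\begin{document}

\title{Solid $\mathrm{Cu}$-semirings and the evaluation map}
\author{Claude}
\date{Autonomous unpublished manuscript}

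\begin{abstract}
Antoine, Perera and Thiel asked whether the evaluation map $\ihom{R,R}\otimes R\to R$ is an isomorphism for every solid $\Cu$-semiring $R$.
We give a negative answer, by constructing a countably based, solid $\Cu$-semiring $R$ for which $\ihom{R,R}\otimes R$ is not even abstractly isomorphic to $R$.

We also show that the answer is positive under the sole assumption of almost algebraic order.
Thus, a $\Cu$-semiring satisfying (O5) is solid if and only if its evaluation map is an isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

The Cuntz semigroup \cite{Cun78} records the comparison theory of positive elements in a $C^*$-algebra.
Coward, Elliott and Ivanescu \cite{CEI08} axiomatized its basic order-theoretic features in a category $\Cu$.
Antoine, Perera and Thiel showed that this category has a tensor product \cite{APT18} and an internal-hom $\ihom{S,T}$ \cite{APT20a}.

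A $\Cu$-semiring $R$ is \emph{solid} if its multiplication $R\otimes R\to R$ is an isomorphism.
This notion, introduced in \cite{APT18} after the solid rings of Bousfield and Kan \cite{BK72}, is the counterpart in $\Cu$ of strong self-absorption for $C^*$-algebras.
To describe solidity through the internal-hom, Antoine, Perera and Thiel compared the following conditions in \cite[Theorem~5.23]{APT20b}:
\begin{enumerate}
\item $R$ is solid.
\item The evaluation map $\counit_{R,R}\colon\ihom{R,R}\otimes R\to R$ is an isomorphism.
\item $\pi_R\otimes\id_R\colon R\otimes R\to\ihom{R,R}\otimes R$ is an isomorphism.
\item The regular representation $\pi_R\colon R\to\ihom{R,R}$ is an isomorphism.
\item Evaluation at the unit, $\ihom{R,R}\to R$, is an isomorphism.
\end{enumerate}
They proved that $(1)\Leftarrow(2)\Rightarrow(3)\Leftarrow(4)\Leftrightarrow(5)$, and that (2) and (3) are equivalent for solid $R$.
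They left open whether (1) implies (2); see \cite[Question~5.24]{APT20b}.

This implication holds if the unit of $R$ is compact, and also if $R$ satisfies both (O5) and (O6); see \cite[Remark~5.25]{APT20b}.
The second case rests on the classification in \cite[Theorem~8.3.13]{APT18}, by which such a solid $\Cu$-semiring has a compact unit or is isomorphic to $\PPbar=[0,\infty]$.
We know of no later progress on the question.
Our main result answers it; see Theorem~\ref{thm:example}.

\begin{thm*}
There is a countably based, solid $\Cu$-semiring $R$ such that $\ihom{R,R}\otimes R$ is not isomorphic to $R$.
In particular, {\rm(1)} implies neither {\rm(2)} nor {\rm(3)}.
\end{thm*}

This decides the last open implications between the five conditions; see Corollary~\ref{cor:diagram}.
It also shows that $\PPbar$ is not the only solid $\Cu$-semiring with noncompact unit.
In the positive direction, we remove (O6) from the known result, and we allow coefficients in any semimodule; see Theorem~\ref{thm:O5}.
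The proof does not use classification.

\begin{thm*}
A $\Cu$-semiring $R$ satisfying {\rm(O5)} is solid if and only if $\counit_{R,R}$ is an isomorphism.
In that case, $\counit_{R,T}\colon\ihom{R,T}\otimes R\to T$ is an isomorphism for every $R$-stable $\Cu$-semigroup $T$.
\end{thm*}

In Section~\ref{sec:eval} we prove the second theorem, and we show that (2) forces $1\ll\infty$ in $R$.
The rest of the paper constructs a solid $\Cu$-semiring in which this relation fails.

In Section~\ref{sec:pres} we consider finitely presented preordered semirings.
We certify the failure of an inequality by \emph{weights}, which are additive maps that preserve the order only up to a given size.
In Section~\ref{sec:lift} we show that an inequality $x'y'\leq xy$ that strictly decreases size can be lifted to $x'\otimes y'\leq x\otimes y$ in an extension, without losing any of finitely many certificates; see Theorem~\ref{thm:lift}.
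In Section~\ref{sec:example} we iterate this and pass to a completion.

Some of the tools are classical.
The chains of inequalities that we adjoin are ordered analogues of Isbell's zigzags \cite{Isb66}.
The iteration follows the usual pattern for building generic structures.
The completion is the round ideal completion of domain theory \cite{GHK03}, which was adapted to Cuntz semigroups in \cite[Section~3.1]{APT18}.

\section{Preliminaries}

We write $\NN=\{0,1,2,\ldots\}$, and we refer to \cite{APT18,APT20a,APT20b} for the material in this section.

In a positively ordered monoid, $a\ll b$ means that every increasing sequence with a supremum above $b$ has a term above $a$.
An element $a$ is \emph{compact} if $a\ll a$.
A \emph{$\Cu$-semigroup} is a positively ordered monoid in which increasing sequences have suprema, every element is the supremum of a $\ll$-increasing sequence, and addition preserves both $\ll$ and suprema of increasing sequences.
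It is \emph{countably based} if these $\ll$-increasing sequences can be taken from one countable subset.

A \emph{generalized $\Cu$-morphism} is a monoid morphism that preserves order and suprema of increasing sequences.
It is a \emph{$\Cu$-morphism} if it also preserves $\ll$.
A \emph{$\Cu$-bimorphism} is a map of two variables that is a generalized $\Cu$-morphism in each of them and preserves $\ll$ jointly.

An \emph{ideal} is a downward hereditary submonoid that is closed under suprema of increasing sequences.
The ideal generated by $a$ consists of the elements below $\infty a:=\sup_k ka$.
A $\Cu$-semigroup $S$ is \emph{simple} if it has no ideals besides $\{0\}$ and $S$.

Of the axiom (O5) of almost algebraic order we only need the following weak form, which was proved for Cuntz semigroups of $C^*$-algebras in \cite{RW10}:
\begin{equation}
\label{eq:O5}
\text{if $a'\ll a\leq b$, then $a'+c\leq b\leq a+c$ for some $c$.}
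\end{equation}
The axiom (O6) of almost Riesz decomposition will not be used.

\begin{pgr}
The tensor product $S\otimes T$ is the target of the universal $\Cu$-bimorphism on $S\times T$; see \cite[Theorem~6.3.3]{APT18}.
Each of its elements is the supremum of an increasing sequence of finite sums of simple tensors.
Generalized $\Cu$-morphisms $\varphi_1,\varphi_2$ induce a generalized $\Cu$-morphism $\varphi_1\otimes\varphi_2$ that maps $a_1\otimes a_2$ to $\varphi_1(a_1)\otimes\varphi_2(a_2)$.

For generalized $\Cu$-morphisms $f,g\colon S\to T$, write $f\prec g$ if $a'\ll a$ implies $f(a')\ll g(a)$.
A \emph{path} is a $\prec$-increasing family $(f_\lambda)$ indexed by $\QQ\cap(0,1)$.
Paths are preordered by declaring $(f_\lambda)$ to be below $(g_\lambda)$ if for each $\lambda$ there is $\mu$ with $f_\lambda\prec g_\mu$.
The equivalence classes form the $\Cu$-semigroup $\ihom{S,T}$.
Evaluation and composition are $\Cu$-bimorphisms, and for $x=[(f_\lambda)]$ and $y=[(g_\lambda)]$ they are given by
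\[
\counit_{S,T}(x\otimes a)=x(a)=\sup_\lambda f_\lambda(a),\qquad y\circ x=[(g_\lambda\circ f_\lambda)];
\]
see \cite[Propositions~3.6 and~3.18]{APT20b}.
The constant path $\id_S$ defines a compact element of $\ihom{S,S}$.
\end{pgr}

\begin{pgr}
\label{pgr:solid}
A \emph{$\Cu$-semiring} is a $\Cu$-semigroup $R$ with an associative, unital product that is a $\Cu$-bimorphism.
The unit need not be compact.
We set $\infty:=\sup_k k1$.

Solid $\Cu$-semirings are commutative by \cite[Lemma~5.20]{APT20b}.
A commutative $\Cu$-semiring $R$ is solid if and only if $r\otimes1=1\otimes r$ for all $r\in R$, and in that case all generalized $\Cu$-morphisms between $\Cu$-semimodules over $R$ are $R$-linear; see \cite[Proposition~7.1.6]{APT18}.
For solid $R$, these semimodules are called \emph{$R$-stable}.

If $T$ is $R$-stable, the action corresponds by adjunction to a $\Cu$-morphism $\pi_T\colon T\to\ihom{R,T}$ with $\pi_T(a)(r)=ra$.
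By \cite[Propositions~3.2 and~3.22]{APT20b}, $\pi_T(a)$ is the class of the path $(r\mapsto ra_\lambda)_\lambda$, for any $\ll$-increasing family $(a_\lambda)$ with supremum $a$.
For $T=R$ this is the regular representation.
\end{pgr}

\section{The evaluation map of a solid \texorpdfstring{$\Cu$}{Cu}-semiring}
\label{sec:eval}

In this section we give a necessary condition and a sufficient condition for the evaluation map to be an isomorphism.
Both concern elements $t$ with $1\ll t$.

For an ideal $J$ of a $\Cu$-semigroup $S$, let $\chi_J\colon S\to\{0,\infty\}$ be the generalized $\Cu$-morphism that vanishes exactly on $J$.
If $K$ is an ideal of $T$, then composing $\chi_J\otimes\chi_K$ with the product of $\{0,\infty\}$ gives a generalized $\Cu$-morphism $\chi_{J,K}$ on $S\otimes T$ with $\chi_{J,K}(a\otimes b)=\chi_J(a)\chi_K(b)$.
The next lemma is known (cf.\ \cite[Section~8.3]{APT18}), and we include its short proof.

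\begin{lma}
\label{lma:simple}
Every solid $\Cu$-semiring is simple as a $\Cu$-semigroup.
\end{lma}
\begin{proof}
Let $J$ be an ideal and let $r\neq0$.
Applying $\chi_{J,\{0\}}$ to $r\otimes1=1\otimes r$ gives $\chi_J(r)=\chi_J(1)$.
Hence $J$ contains either all nonzero elements or none.
\end{proof}

\begin{prp}
\label{prp:necessary}
Let $R$ be a solid $\Cu$-semiring such that $\ihom{R,R}\otimes R$ is simple.
Then $1\ll\infty$ in $R$.
\end{prp}
\begin{proof}
We may assume $R\neq\{0\}$.
Let $J$ be the ideal of $\ihom{R,R}$ generated by $\pi_R(1)$.
The kernel of $\chi_{J,\{0\}}$ is an ideal containing $\pi_R(1)\otimes1$, which is nonzero since it evaluates to $1$.
Thus $\chi_{J,\{0\}}$ vanishes everywhere, in particular on $\id_R\otimes1$, and so $\id_R\in J$.
This means that $\id_R\leq\pi_R(\infty)$.
Since $\id_R$ is compact, there is $t\ll\infty$ with $\id_R\leq\pi_R(t)$.
Evaluating at $1$, we get $1\leq t\ll\infty$.
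\end{proof}

\begin{prp}
\label{prp:sufficient}
Let $R$ be a solid $\Cu$-semiring with the following property:
\begin{equation}
\label{eq:star}
\text{for every $u\ll1$ there is $t\in R$ with $1\ll t$ and $tu\leq1$.}
\end{equation}
Then $\counit_{R,T}$ is an isomorphism for every $R$-stable $\Cu$-semigroup $T$.
\end{prp}
\begin{proof}
We first show that $\id_R\otimes1=\pi_R(1)\otimes1$ in $\ihom{R,R}\otimes R$.
The description of $\pi_R$ by paths shows that $\pi_R(1)\leq\id_R$, and that $\id_R\leq\pi_R(t)$ whenever $1\ll t$.
Given $u\ll1$, choose $t$ as in \eqref{eq:star}.
Since $t\otimes u=1\otimes tu$ in $R\otimes R$, we obtain
\[
\id_R\otimes u\leq\pi_R(t)\otimes u=\pi_R(1)\otimes tu\leq\pi_R(1)\otimes1.
\]
Passing to the supremum over $u$ proves the claim.
Multiplying the second tensor factor by $r\in R$, we deduce that
\begin{equation}
\label{eq:idr}
\id_R\otimes r=\pi_R(1)\otimes r=\pi_R(r)\otimes1.
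\end{equation}

Let $x=[(f_\lambda)]\in\ihom{R,T}$, and let $(r_\lambda)$ be $\ll$-increasing with supremum $r$.
Then $(f_\lambda(r_\lambda))$ is $\ll$-increasing with supremum $x(r)$.
As each $f_\lambda$ is $R$-linear, it follows that $x\circ\pi_R(r)=\pi_T(x(r))$.
Composing the first tensor factor in \eqref{eq:idr} with $x$ therefore gives $x\otimes r=\pi_T(x(r))\otimes1$.
Hence the generalized $\Cu$-morphism $a\mapsto\pi_T(a)\otimes1$ is a left inverse of $\counit_{R,T}$.
It is also a right inverse, since $\pi_T(a)(1)=a$.
\end{proof}

The next proof takes powers of an approximate decomposition of the unit.
Arguments of this kind appear in \cite{Win11} and \cite[Section~8.1]{APT18}.

\begin{lma}
\label{lma:O5}
Every simple, commutative $\Cu$-semiring satisfying \eqref{eq:O5} has property \eqref{eq:star}.
\end{lma}
\begin{proof}
If $1$ is compact, take $t=1$.
So assume that $1$ is not compact.
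There are no zero divisors: if $ab=0$ and $b\neq0$, then $1\leq\infty b$ and so $a\leq\infty ab=0$.
Set $\sigma_n(d):=1+d+\dots+d^{n-1}$.
If $s+d\leq1$, then induction gives $s\sigma_n(d)+d^n\leq1$, and hence
\begin{equation}
\label{eq:geom}
nsd^n\leq s\sigma_n(d)\leq1.
\end{equation}
Similarly, $1\leq v+d$ implies $1\leq v\sigma_n(d)+d^n$.

We claim that $1\ll\infty$.
Choose $0\neq s\ll v\ll1$, and then $d$ with $s+d\leq1\leq v+d$.
By simplicity, $v\leq ksv$ for some $k\in\NN$, so that $v\sigma_n(d)\leq kv$ for all $n$.
Given $w\ll1$, choose $n\geq1$ with $w\leq nsv$.
Then
\[
w\leq v\sigma_n(d)+wd^n\leq kv+v(nsd^n)\leq(k+1)v.
\]
Since $k$ does not depend on $w$, we get $1\leq(k+1)v\ll\infty$.

Next, we claim that $1\ll1+a$ for every $a\neq0$.
Choose $0\neq a'\ll a$.
By the first claim, there is $n$ with $1\leq nsa'$.
Since $s\ll1$ and the product preserves suprema, there are $w\ll w'\ll1$ with $s\leq w^n$.
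Choose $c$ with $w+c\leq1\leq w'+c$.
By \eqref{eq:geom} we have $ncw^n\leq1$, and thus $c\leq nsa'c\leq a'$.
It follows that $1\leq w'+a'\ll1+a$.

Finally, let $u\ll1$.
Choose $u'$ with $u\ll u'\ll1$, and $a$ with $u+a\leq1\leq u'+a$.
Then $a\neq0$, because $1$ is not compact.
The element $t:=1+a$ satisfies $1\ll t$ and $tu\leq u+a\leq1$.
\end{proof}

\begin{thm}
\label{thm:O5}
For a $\Cu$-semiring $R$ satisfying {\rm(O5)}, the following are equivalent:
\begin{enumerate}
\item $R$ is solid.
\item $\counit_{R,R}\colon\ihom{R,R}\otimes R\to R$ is an isomorphism.
\end{enumerate}
If they hold, then $\counit_{R,T}$ is an isomorphism for every $R$-stable $\Cu$-semigroup $T$.
\end{thm}
\begin{proof}
That (2) implies (1) is part of \cite[Theorem~5.23]{APT20b}.
The rest follows from Lemmas~\ref{lma:simple} and~\ref{lma:O5} and Proposition~\ref{prp:sufficient}.
\end{proof}

\section{Presentations and weights}
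\label{sec:pres}

In this section we set up the finite stages of the construction.
For a set $X$ of commuting variables, $\NN[X]$ denotes the polynomial semiring.
Monomials have coefficient one, and $1$ is a monomial.

\begin{dfn}
A \emph{presentation} $\cP$ consists of:
\begin{enumerate}
\item a finite set $X$ of variables;
\item a unital semiring homomorphism $\NN[X]\to[0,\infty)$, $f\mapsto|f|$, called the \emph{size}, which is strictly positive on $X$;
\item a finite set of \emph{rules} $\alpha\to\beta$, where $\alpha,\beta\in\NN[X]$ satisfy $0<|\beta|<|\alpha|$ and $\beta$ has no constant term.
\end{enumerate}
An \emph{extension} of $\cP$ is a presentation obtained by adding variables and rules, keeping the sizes of the old variables.
\end{dfn}

\begin{pgr}
An \emph{instance} of a rule $\alpha\to\beta$ is an expression $m\alpha\to m\beta$, where $m$ is a monomial, called the \emph{multiplier}.
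We write $g\leq f$ if $g$ is obtained from $f$ by finitely many moves, each of which deletes a summand or replaces a summand $m\alpha$ by $m\beta$.
This preorder is compatible with sums and products, and $g\leq f$ implies $|g|\leq|f|$.

We say that $\sum_if_i'\otimes g_i'\leq\sum_jf_j\otimes g_j$ \emph{holds in $\cP$} if $\sum_i\varphi(f_i',g_i')\leq\sum_j\varphi(f_j,g_j)$ for every map $\varphi$ from $\NN[X]\times\NN[X]$ to a positively ordered monoid that is additive and order-preserving in each variable.
Such inequalities pass to extensions, and they remain true when all tensors are flipped.
\end{pgr}

\begin{dfn}
A \emph{density} on $\cP$ is a bounded function $\psi$ from the monomials to $[0,\infty)$.
We let $W_\psi\colon\NN[X]\to[0,\infty)$ be the additive map with $W_\psi(m)=|m|\psi(m)$ for monomials $m$.
We say that $\psi$ \emph{respects} an instance $m\alpha\to m\beta$ if $W_\psi(m\beta)\leq W_\psi(m\alpha)$.
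If $\psi$ respects all instances with $|m\alpha|\leq C$, we call $W_\psi$ a \emph{$C$-weight}.

A pair $(f,g)$ of polynomials is \emph{separated} in $\cP$ if there are $C>|f|$ and a $C$-weight $W$ with $W(f)<W(g)$.
A set of pairs is separated if each of its members is.
\end{dfn}

Moves do not increase the size.
Hence every $C$-weight $W$ satisfies
\begin{equation}
\label{eq:monotone}
W(g)\leq W(f)\quad\text{whenever $g\leq f$ and $|f|\leq C$.}
\end{equation}
In particular, if $(f,g)$ is separated, then $g\nleq f$.

The first kind of extension will produce approximations of the unit.

\begin{lma}
\label{lma:unit}
Let $\cP$ be a presentation with a variable $u$ and the rule $1\to u$, let $\cF$ be a finite set of pairs separated in $\cP$, and let $k\in\NN$.
Then there is an extension with one new variable $v$ and new rules $1\to v$ and $v^2\to u$, in which $\cF\cup\{(ku,v)\}$ is separated.
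\end{lma}
\begin{proof}
Any size with $|u|^{1/2}<|v|<1$ defines an extension.
Let $h\colon\NN[X\cup\{v\}]\to\NN[X]$ be the $\NN[X]$-linear map with $h(v^j)=u^{\lfloor j/2\rfloor}$.
Then $|h(f)|\leq|f|/|v|$ for all $f$, and $h(m\beta)\leq h(m\alpha)$ in $\cP$ for each instance of a rule of the extension.
By \eqref{eq:monotone}, if $W$ is a $C$-weight on $\cP$, then $W\circ h$ is a $|v|C$-weight that extends $W$.
Thus $\cF$ stays separated if $|v|$ is close enough to $1$.

Let $\psi$ be the characteristic function of $\{1,v,v^2,\ldots\}$.
It respects all instances of $1\to v$.
For every other rule $\alpha\to\beta$, the polynomial $\beta$ lies in $\NN[X]$ and has no constant term, so $W_\psi(m\beta)=0$ for all $m$.
Hence $W_\psi$ is a $C$-weight for every $C$, and $W_\psi(ku)=0<W_\psi(v)$.
\end{proof}

For large $N$, a rule $N\alpha\to N\beta$ constrains a $C$-weight only at very small multipliers.
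In a tensor product, however, the factor $N$ can be supplied by the other side.
We now make this precise.

\begin{pgr}
\label{pgr:guard}
Let $\cQ$ be an extension of $\cP$, and let $p_1,\ldots,p_n$ be distinct new variables.
Let $\alpha_t\to\beta_t$, for $t=1,\ldots,n$, be distinct new rules in which $p_1,\ldots,p_n$ do not occur.
We call these rules \emph{guarded}.

Given positive integers $N=(N_1,\ldots,N_n)$, let $\cQ^N$ be obtained from $\cQ$ by the following changes, for each $t$.
Divide the size of $p_t$ by $N_t$, substitute $N_tp_t$ for $p_t$ in all rules, and replace $\alpha_t\to\beta_t$ by $N_t\alpha_t\to N_t\beta_t$.
Then $\cQ^N$ is an extension of $\cP$ in which
\begin{equation}
\label{eq:guard}
N_tp_t\otimes\beta_t=p_t\otimes N_t\beta_t\leq p_t\otimes N_t\alpha_t=N_tp_t\otimes\alpha_t.
\end{equation}
\end{pgr}

\begin{lma}
\label{lma:guard}
In the situation of \ref{pgr:guard}, let $\cF$ be a finite set of pairs of polynomials of $\cP$.
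Assume that for each $(f,g)\in\cF$ there are $C>|f|$ and a density $\psi$ on $\cQ$ with $W_\psi(f)<W_\psi(g)$ that respects:
\begin{enumerate}
\item[(a)] every instance $m\alpha\to m\beta$ of an unguarded rule for which $|m\alpha|\leq C$ or $m$ is divisible by one of $p_1,\ldots,p_n$;
\item[(b)] every instance $m\alpha_t\to m\beta_t$ for which $m$ is divisible by one of $p_t,\ldots,p_n$.
\end{enumerate}
Then $\cF$ is separated in $\cQ^N$ for some $N$.
\end{lma}
\begin{proof}
Choose $\kappa>0$ and $d$ such that every rule $\alpha\to\beta$ of $\cQ$ satisfies $|\beta|\leq(1-\kappa)|\alpha|$ and $\deg\alpha\leq d$.
Fix $(f,g)\in\cF$, with $C$ and $\psi$ as in the statement, and let $B$ be a bound for $\psi$.
Choose $\varepsilon>0$ with $W_\psi(f)+\varepsilon|f|<W_\psi(g)$.
For $L\geq1$, set
\[
\omega(m):=\max\{0,1-\deg(m)/L\},\qquad \psi':=\omega\psi+\varepsilon.
\]
For large $L$ we have $W_{\psi'}(f)<W_{\psi'}(g)$.
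If $\psi$ respects $m\alpha\to m\beta$, then
\[
W_{\omega\psi}(m\beta)\leq\omega(m)W_\psi(m\beta)\leq\omega(m)W_\psi(m\alpha)\leq W_{\omega\psi}(m\alpha)+\tfrac{dB}{L}|m\alpha|.
\]
So $\psi'$ respects this instance too, once $dB/L\leq\varepsilon\kappa$.
Further, $\psi'$ respects every instance with $\deg(m)\geq L$, since it is constant on the monomials involved.
Fix one $L$ that works for all pairs in $\cF$.

Now regard $\psi'$ as a density on $\cQ^N$.
In passing from $\cQ$ to $\cQ^N$, the values of $W_{\psi'}$ on the two sides of an instance are multiplied by the same positive number.
Hence the same instances are respected.
Moreover, an instance of an unguarded rule keeps its size if its multiplier involves none of $p_1,\ldots,p_n$.
By (a), $\psi'$ respects all instances of unguarded rules whose size in $\cQ^N$ is at most $C$.

By (b), an instance of the $t$-th guarded rule can fail to be respected only if its multiplier $m$ has degree less than $L$ and involves none of $p_t,\ldots,p_n$.
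There are finitely many such $m$, and their sizes in $\cQ^N$ depend only on $N_1,\ldots,N_{t-1}$.
We can therefore choose $N_1,\ldots,N_n$ successively so that, for all these $m$, the size $N_t|m\alpha_t|$ exceeds each of the finitely many constants $C$.
Then each $W_{\psi'}$ is a $C$-weight on $\cQ^N$.
\end{proof}

\section{Lifting inequalities to the tensor product}
\label{sec:lift}

This section is devoted to the proof of the following result.

\begin{thm}
\label{thm:lift}
Let $\cP$ be a presentation with variables $X$, and let $\cF$ be a finite set of pairs separated in $\cP$.
Let $x,y,x',y'\in\NN[X]$ be nonzero, with $x'$ and $y'$ having no constant term.
Assume that
\[
x'y'\leq xy\quad\text{and}\quad|x'y'|<|xy|.
\]
Then there is an extension of $\cP$ in which $\cF$ is separated and $x'\otimes y'\leq x\otimes y$ holds.
\end{thm}

We first treat the case in which both factors decrease in size, and then reduce the general case to it.
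The two arguments use the same constants.

\begin{pgr}
\label{pgr:constants}
After rescaling weights, we can choose $\delta\in(0,1)$ with the following property.
For each $(f,g)\in\cF$ there are $C>|f|$ and a $(1+\delta)C$-weight $W=W_\psi$ with
\begin{equation}
\label{eq:delta}
0\leq\psi\leq1\quad\text{and}\quad W(f)+\delta|f|<W(g).
\end{equation}
Choose $\kappa\in(0,1)$ such that $|x'y'|\leq(1-\kappa)|xy|$, and $|\beta|\leq(1-\kappa)|\alpha|$ for all rules of $\cP$.
If $|x'|<|x|$ and $|y'|<|y|$, we also require $|x'|\leq(1-\kappa)|x|$ and $|y'|\leq(1-\kappa)|y|$.
Set $\theta:=1-\delta\kappa/2$.
Every sufficiently small $\eta>0$ satisfies
\begin{gather}
4\eta\leq\delta\kappa,\qquad 1-\kappa\leq\theta e^{-3\eta}, \label{eq:P1}\\
1-\theta e^{-3\eta}+\eta\leq\delta(e^{-3\eta}-1+\kappa), \label{eq:P2}\\
\theta^D\leq\eta^2\quad\text{for all $D\in\NN$ with $e^{3\eta(D+1)}>1+\delta$.} \label{eq:P3}
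\end{gather}
Indeed, as $\eta\to0$ the two sides of \eqref{eq:P2} tend to $\delta\kappa/2$ and $\delta\kappa$, and the numbers $\theta^D$ in \eqref{eq:P3} are exponentially small in $1/\eta$.

In both arguments we define an extension $\cQ$ with guarded rules, the same for all pairs in $\cF$.
We then fix a pair, with $C$, $\psi$ and $W$ as above, and extend $\psi$ to a density $\psi_0$ on $\cQ$.
Write $W_0:=W_{\psi_0}$.
The \emph{defect} of an instance $m\alpha\to m\beta$ is $W_0(m\beta)-W_0(m\alpha)$, and its \emph{loss} is $|m\alpha|-|m\beta|$.
The density $\psi_0+\delta$ respects the instance precisely when
\begin{equation}
\label{eq:goal}
\text{defect}\leq\delta\cdot\text{loss}.
\end{equation}
By \eqref{eq:delta}, Lemma~\ref{lma:guard} applies to $\psi_0+\delta$ once \eqref{eq:goal} is verified for the instances listed in that lemma.
\end{pgr}

In the next proof, $x$ is connected to $x'$ through variables $v_0,v_2,v_4,\ldots$, and $y$ is connected to $y'$ through $v_1,v_3,v_5,\ldots$.
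A step on one side consumes a small summand $q_t$ and releases a small summand $p_{t+1}$, which enables the next step on the other side.

\begin{lma}
\label{lma:lock}
Theorem~\ref{thm:lift} holds if $|x'|<|x|$ and $|y'|<|y|$.
\end{lma}
\begin{proof}
\emph{Step 1: The extension.}
Fix constants as in \ref{pgr:constants}.
Choose $\rho>0$ with $4\rho\leq\delta(1-e^{-\eta})$, and note that $\rho\leq\eta\leq1/4$.
For $n\geq1$, set
\[
T:=2n+1,\qquad\gamma:=e^{-\eta/T},\qquad\tau:=(1-\rho)/n.
\]
Fix $n$ so large that
\begin{gather}
\tau\leq\rho/2,\qquad \rho+\tau\leq e^\eta(\rho-\tau),\qquad 1+4\tau^2/\rho^2\leq\gamma^{-1}, \label{eq:L1}\\
2\tau^2/\rho+2\tau\eta^2\leq\delta(1-\gamma^2). \label{eq:L2}
\end{gather}
This is possible because $\tau\leq1/n$, $n(1-\gamma)\to\eta/2$, $n(1-\gamma^2)\to\eta$, and $2\eta^2<\delta\eta$.
Choose a positive integer $M$ with $1/M\leq\min\{\rho,1-\gamma\}$, and set $M_t:=2^tM$.

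The new variables of $\cQ$ are $v_0,\ldots,v_T$, $p_1,\ldots,p_T$ and $q_1,\ldots,q_T$, with sizes
\[
|v_t|:=\begin{cases}e^{-\eta}\gamma^t|x|,&t\text{ even},\\ e^{-\eta}\gamma^t|y|,&t\text{ odd},\end{cases}
\qquad |p_t|:=\frac{|v_t|}{\gamma M_t},\qquad |q_t|:=\frac{\gamma|v_{t-1}|}{M_t}.
\]
The new rules are
\begin{align*}
&\text{(entry)} && x\to v_0,\qquad y\to v_1+p_1,\\
&\text{(step)} && v_{t-1}+q_t\to v_{t+1}+p_{t+1} && (1\leq t<T),\\
&\text{(exit)} && v_{T-1}\to x',\qquad v_T\to y',\\
&\text{(merge)} && M_tp_t\to v_t && (1\leq t\leq T),\\
&\text{(guarded)} && v_{t-1}\to M_tq_t && (1\leq t\leq T).
\end{align*}
All of them decrease the size.
The ratio $|\beta|/|\alpha|$ is at most $e^{-\eta}$ for the entry rules, at most $\theta e^{-\eta}$ for the exit rules by \eqref{eq:P1}, and equal to $\gamma$ for the last two families.
For the step rules we have
\begin{equation}
\label{eq:stepsize}
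|v_{t+1}|=\gamma^2|v_{t-1}|,\qquad M_{t+1}|p_{t+1}|=M_t|q_t|=\gamma|v_{t-1}|.
\end{equation}

For any $N$ and $1\leq t<T$, we obtain from \eqref{eq:guard} that, in $\cQ^N$,
\begin{align*}
v_{t-1}\otimes(v_t+N_tp_t)
&\geq v_{t-1}\otimes v_t+q_t\otimes M_tN_tp_t\\
&\geq(v_{t-1}+q_t)\otimes v_t
\geq(v_{t+1}+N_{t+1}p_{t+1})\otimes v_t.
\end{align*}
Using this for odd $t$, and its flip for even $t$, we get
\[
x\otimes y\geq v_0\otimes(v_1+N_1p_1)\geq v_{T-1}\otimes(v_T+N_Tp_T)\geq x'\otimes y'.
\]
It remains to construct $\psi_0$ and to verify \eqref{eq:goal}.

\emph{Step 2: Interpolating $W$.}
For nonzero $z\in\NN[X]$ and $k,l\in\NN$, set
\[
G_{z,k,l}(i,j):=\frac{W\big(z\,x^{k-i}(x')^i\,y^{l-j}(y')^j\big)}{|zx^ky^l|}\in[0,1]
\]
for integers $0\leq i\leq k$ and $0\leq j\leq l$.
Extend this function to $\NN^2$ by replacing $(i,j)$ with $(\min\{i,k\},\min\{j,l\})$.
Then extend it to $[0,\infty)^2$ by cutting each unit square along its diagonal in the direction $(1,1)$ and interpolating affinely on the two triangles.
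The result is $1$-Lipschitz in each variable.
Define
\[
F_{z,k,l}(\xi,\zeta):=\frac1{\rho^2}\int_0^\rho\!\!\int_0^\rho G_{z,k,l}(\xi+r,\zeta+s)\,dr\,ds.
\]
We record four properties, omitting the indices when they are fixed.

(F1) We have $0\leq F\leq1$ and $|F-G|\leq\rho$.
The function $F$ is continuously differentiable, and its partial derivatives are bounded by $1$ in absolute value and are $(2/\rho)$-Lipschitz in each variable.
This follows from
\[
\partial_1F(\xi,\zeta)=\frac1{\rho^2}\int_0^\rho\big(G(\xi+\rho,\zeta+s)-G(\xi,\zeta+s)\big)\,ds
\]
and the analogous formula for $\partial_2F$.

(F2) The function $|z|F_{z,k,l}$ is additive in $z$.
If $0\neq z'\leq z$ in $\cP$ and $|zx^ky^l|\leq(1+\delta)C$, then $|z'|F_{z',k,l}\leq|z|F_{z,k,l}$.
Indeed, each value of $|z|F_{z,k,l}$ is a combination of the numerators above, with nonnegative coefficients independent of $z$, and \eqref{eq:monotone} applies to these numerators.

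(F3) If $k,l\geq1$ and $|zx^ky^l|\leq(1+\delta)C$, then $\partial_1F+\partial_2F\leq0$ on $[0,k-\rho]\times[0,l-\rho]$.
Indeed, $x'y'\leq xy$ and \eqref{eq:monotone} give $G(i+1,j+1)-G(i,j)\leq0$ for $i<k$ and $j<l$.
This difference is the value of $\partial_1G+\partial_2G$ on both triangles of the corresponding square.

(F4) For $\xi\leq k$ we have
\[
F_{z,k+1,l}(\xi,\zeta)\leq F_{zx,k,l}(\xi,\zeta)+2\rho,\qquad
F_{z,k+1,l}(\xi+1,\zeta)=\frac{|x'|}{|x|}F_{zx',k,l}(\xi,\zeta),
\]
and likewise in the second variable.
The inequality follows from (F1), since $G_{z,k+1,l}$ and $G_{zx,k,l}$ agree for $\xi\leq k$.
The equality holds for $G$ on all of $[0,\infty)^2$, and hence for $F$.

Set $H_{z,k,l}:=\partial_1F_{z,k,l}$ if $k\geq1$, and $H_{z,0,l}:=-\partial_2F_{z,0,l}$.

\emph{Step 3: The density.}
Call $v_t$ a \emph{left} variable if $t$ is even and a \emph{right} variable if $t$ is odd, and give it the \emph{position} $\lfloor t/2\rfloor\tau\in[0,1-\rho]$.
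Give $p_t$ the side and position of $v_t$, and give $q_t$ the side and position of $v_{t-1}$.

Write a monomial of $\cQ$ as $m=zw$, where $z$ is a monomial in $X$ and $w$ is a monomial in the new variables.
Let $k$ and $l$ be the numbers of left and right factors of $w$, counted with multiplicity, and let $\xi$ and $\zeta$ be the respective sums of their positions.
We call $(z,k,l,\xi,\zeta)$ the \emph{data} of $m$.
The \emph{level} of $m$ is the largest $t$ such that $p_t$ or $q_t$ divides $m$, and it is $0$ if there is no such $t$.
Set
\[
c_t(m):=\begin{cases}\rho+\tau H_{z,k,l}(\xi,\zeta),&t\text{ odd},\\ \rho,&t\text{ even},\end{cases}
\]
and
\[
\psi_0(m):=\begin{cases}\theta^{k+l}F_{z,k,l}(\xi,\zeta),&\text{if $m$ has level }0,\\ \theta^{k+l}M_t\,c_t(m),&\text{if $m$ has level }t\geq1.\end{cases}
\]
By \eqref{eq:L1}, all the numbers $c_t(m)$ lie in $[\rho/2,2\rho]$, and the ratio of any two of them is at most $e^\eta\leq2$.
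Thus $\psi_0$ is a density, and it extends $\psi$.

\emph{Step 4: Multipliers of positive level.}
Let $m$ have level $s\geq1$ and arbitrary size.
We show that every instance with multiplier $m$ has nonpositive defect, except possibly for the guarded rules with $t>s$.

For an old rule or an entry rule, all monomials of the instance have level $s$.
Each value of $\psi_0$ on the right is at most $e^\eta$ times each value on the left, while $|\beta|\leq e^{-\eta}|\alpha|$.
For an exit rule the same argument applies, with $e^\eta/\theta$ in place of $e^\eta$.

For a guarded rule with $t\leq s$, the monomials $mv_{t-1}$ and $mq_t$ have the same data and level, and hence the same density.
The same holds for $mp_t$ and $mv_t$ in a merge rule with $t\leq s$.
If $t>s$, then $M_t\geq2M_s$ gives $\psi_0(mp_t)\geq\psi_0(mv_t)$.

For a step rule, (F1) shows that $c_s(mv_{t+1})$ and $c_s(mv_{t-1})$ differ by at most $2\tau^2/\rho$.
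By \eqref{eq:L1}, we get $\psi_0(mv_{t+1})\leq\gamma^{-1}\psi_0(mv_{t-1})$.
We also have
\[
\psi_0(mp_{t+1})\leq\frac{2M_{\max\{s,t+1\}}}{M_s}\,\psi_0(mv_{t-1}).
\]
Using \eqref{eq:stepsize} and $2/M_1\leq1-\gamma$, we conclude that
\[
W_0(mv_{t+1}+mp_{t+1})\leq\Big(\gamma+\frac{2}{M_{\min\{s,t+1\}}}\Big)W_0(mv_{t-1})\leq W_0(mv_{t-1}).
\]

This covers all instances in Lemma~\ref{lma:guard}(b), and all those in Lemma~\ref{lma:guard}(a) whose multiplier has positive level.

\emph{Step 5: Multipliers of level zero.}
We verify \eqref{eq:goal} for instances $m\alpha\to m\beta$ of unguarded rules, where $m$ has level $0$ and $|m\alpha|\leq C$.

Let $w$ be a monomial in $v_0,\ldots,v_T$ with data $(1,k,l,\xi,\zeta)$, and let $z\in\NN[X]$ be any nonzero polynomial.
By (F2), we have $W_0(zw)=\theta^{k+l}|zw|F_{z,k,l}(\xi,\zeta)$.
Moreover, $|x^ky^l|\leq e^{2\eta(k+l)}|w|$, so \eqref{eq:P3} gives:
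\begin{equation}
\label{eq:alt}
\text{if $|zw|\leq C$, then $|zx^ky^l|\leq(1+\delta)C$ or $\theta^{k+l}\leq\eta^2$.}
\end{equation}
In the first four cases below, $(z,k,l,\xi,\zeta)$ denotes the data of $m$.

\emph{Merge rules.}
Since $M_tc_t(mp_t)\geq M\rho\geq1$, we have $\psi_0(mp_t)\geq\psi_0(mv_t)$.
The defect is nonpositive.

\emph{Old rules.}
Apply \eqref{eq:alt} to $z\alpha$.
In the first alternative, the defect is nonpositive by (F2).
In the second, it is at most $\eta^2|m\alpha|\leq\delta\kappa|m\alpha|$, while the loss is at least $\kappa|m\alpha|$.

\emph{Entry rules.}
By (F4), we have $W_0(mv_1)\leq W_0(my)+2\rho|my|$.
Further, $W_0(mp_1)\leq2\rho M_1|mp_1|\leq2\rho|my|$.
So the defect for $y\to v_1+p_1$ is at most $4\rho|my|$, while the loss is at least $(1-e^{-\eta})|my|$.
Now \eqref{eq:goal} follows from the choice of $\rho$.
The rule $x\to v_0$ is handled in the same way, without the term $p_1$.

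\emph{Exit rules.}
Set $\phi:=F_{z,k+1,l}(\xi+1-\rho,\zeta)\in[0,1]$.
By (F4) and (F1),
\[
W_0(mx')\leq\theta^{k+l}(\phi+\rho)|mx|,\qquad
W_0(mv_{T-1})\geq\theta^{k+l+1}e^{-2\eta}\phi\,|mx|.
\]
So the defect for $v_{T-1}\to x'$ is at most $(1-\theta e^{-3\eta}+\eta)|mx|$.
The loss is at least $(e^{-3\eta}-1+\kappa)|mx|$, and \eqref{eq:P2} applies.
The rule $v_T\to y'$ is analogous.

\emph{Step rules.}
Now let $(z,k,l,\xi,\zeta)$ be the data of $mv_{t-1}$, which are also those of $mq_t$.
Let $(z,k,l,\xi',\zeta')$ be the data of $mv_{t+1}$ and $mp_{t+1}$.
By \eqref{eq:stepsize}, the loss is at least $(1-\gamma^2)|mv_{t-1}|$, and the defect equals
\[
\theta^{k+l}|mv_{t-1}|\big(\gamma^2F(\xi',\zeta')+\gamma c_{t+1}(mp_{t+1})-F(\xi,\zeta)-\gamma c_t(mq_t)\big).
\]
As $F\geq0$, this is at most $\gamma\theta^{k+l}|mv_{t-1}|\Delta$, where
\[
\Delta:=F(\xi',\zeta')-F(\xi,\zeta)+c_{t+1}(mp_{t+1})-c_t(mq_t).
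\]
If $t$ is odd, then $k\geq1$ and $(\xi',\zeta')=(\xi+\tau,\zeta)$.
By (F1),
\[
\Delta=F(\xi+\tau,\zeta)-F(\xi,\zeta)-\tau\partial_1F(\xi,\zeta)\leq2\tau^2/\rho.
\]
If $t$ is even, then $l\geq1$ and $(\xi',\zeta')=(\xi,\zeta+\tau)$.
By (F1),
\[
\Delta=F(\xi',\zeta')-F(\xi,\zeta)+\tau H(\xi',\zeta')\leq2\tau^2/\rho+\tau(\partial_2F+H)(\xi',\zeta').
\]
The last term vanishes if $k=0$.
If $k\geq1$, then $(\xi',\zeta')$ lies in $[0,k-\rho]\times[0,l-\rho]$, and we use \eqref{eq:alt}.
Either the last term is nonpositive by (F3), or it is at most $2\tau$ and $\theta^{k+l}\leq\eta^2$.

In every case the defect is at most $(2\tau^2/\rho+2\tau\eta^2)|mv_{t-1}|$, and \eqref{eq:goal} follows from \eqref{eq:L2}.
By Lemma~\ref{lma:guard}, $\cF$ is separated in $\cQ^N$ for some $N$.
\end{proof}

In the general case, size has to be transferred from one tensor factor to the other.
We transfer it in small portions, and we use Lemma~\ref{lma:lock} between consecutive transfers.

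\begin{proof}[Proof of Theorem~\ref{thm:lift}]
By Lemma~\ref{lma:lock} and symmetry, we may assume that $|y'|\geq|y|$.
Choose $s>0$ with $|y'|/|y|<e^s<|x|/|x'|$.
Fix constants as in \ref{pgr:constants}, with $\eta$ so small that also $|x'|<e^{-s-\eta}|x|$ and $|y'|<e^{s-\eta}|y|$.

\emph{Step 1: The extension.}
For an integer $M\geq2$, set $n:=\lceil sM\rceil$ and $\gamma:=1-M^{-3/2}$.
Introduce variables $a_t,b_t,p_t,q_t$, for $1\leq t\leq n$, with sizes determined by
\begin{align*}
|p_t|&=|a_t|/(M-1), & |a_1+p_1|&=e^{-\eta}|x|, & |a_{t+1}+p_{t+1}|&=\gamma|a_t|,\\
|q_t|&=|b_t|/(M+1), & |b_1|&=e^{-\eta}|y|, & |b_{t+1}|&=\gamma|b_t+q_t|.
\end{align*}
Explicitly,
\[
|a_t|=e^{-\eta}\gamma^{t-1}\big(1-\tfrac1M\big)^t|x|,\qquad
|b_t|=e^{-\eta}\gamma^{t-1}\big(1+\tfrac1{M+1}\big)^{t-1}|y|.
\]
Thus $|a_tb_t|$ decreases with $t$.
As $M\to\infty$, we have $|a_n|\to e^{-s-\eta}|x|$ and $|b_n|\to e^{s-\eta}|y|$.
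Fix $M$ so large that
\begin{gather}
|x'|<|a_n|,\qquad|y'|<|b_n|,\qquad e^{-3\eta}|xy|\leq|a_tb_t|\leq|xy|\quad(1\leq t\leq n), \label{eq:S1}\\
1/M\leq\delta(1-e^{-2\eta}),\qquad 2/M^2\leq\delta(1-\gamma^2). \label{eq:S2}
\end{gather}
Let $\cQ$ be the extension with these variables and the rules
\begin{align*}
&\text{(entry)} && x\cdot y\to(a_1+p_1)\cdot b_1,\\
&\text{(step)} && a_t\cdot(b_t+q_t)\to(a_{t+1}+p_{t+1})\cdot b_{t+1} && (1\leq t<n),\\
&\text{(exit)} && a_n\cdot(b_n+q_n)\to x'\cdot y',\\
&\text{(merge)} && Mp_t\to a_t && (1\leq t\leq n),\\
&\text{(guarded)} && b_t\to Mq_t && (1\leq t\leq n).
\end{align*}
All of them decrease the size.
In the first three lines, each of the two displayed factors decreases strictly.

\emph{Step 2: The density.}
Call a monomial \emph{regular} if it has the form $zw$, where $z$ is a monomial in $X$ and $w=\prod_t(a_tb_t)^{k_t}$.
With $D:=\sum_tk_t$, set
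\[
\psi_0(zw):=\theta^D\,\frac{W(z(xy)^D)}{|z(xy)^D|}.
\]
Set $\psi_0:=1$ on all other monomials.
Then $\psi_0$ extends $\psi$ and takes values in $[0,1]$.

If no monomial of $m\alpha$ is regular, then $W_0(m\alpha)=|m\alpha|$, and the defect of $m\alpha\to m\beta$ is nonpositive.
This covers the instances in Lemma~\ref{lma:guard}(b), all instances of merge rules, and all instances of unguarded rules whose multiplier is not regular.

So let $m=zw$ be regular, with $D$ as above, and assume that $|m\alpha|\leq C$.
For $h\in\NN[X]$ we have
\begin{equation}
\label{eq:S3}
W_0(mh)=\frac{\theta^D|w|}{|xy|^D}\,W(zh(xy)^D),\qquad
W_0(ma_tb_t)=\frac{\theta|a_tb_t|}{|xy|}\,W_0(mxy).
\end{equation}

\emph{Old rules.}
By \eqref{eq:S1} and \eqref{eq:P3}, either $|z\alpha(xy)^D|\leq(1+\delta)C$ or $\theta^D\leq\eta^2$.
In the first case, the defect is nonpositive by \eqref{eq:monotone}.
In the second, it is at most $\eta^2|m\alpha|\leq\delta\kappa|m\alpha|$, which gives \eqref{eq:goal}.

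\emph{Entry rule.}
By \eqref{eq:S3}, the defect is at most $|mp_1b_1|\leq|mxy|/M$.
The loss is $(1-e^{-2\eta})|mxy|$, and \eqref{eq:S2} applies.

\emph{Step rules.}
Set $c:=\psi_0(ma_tb_t)=\psi_0(ma_{t+1}b_{t+1})$.
Then
\[
W_0(m\alpha)=\Big(c+\frac{1-c}{M+2}\Big)|m\alpha|,\qquad
W_0(m\beta)=\gamma^2\Big(c+\frac{1-c}{M}\Big)|m\alpha|.
\]
The defect is at most $2|m\alpha|/M^2$, the loss is $(1-\gamma^2)|m\alpha|$, and \eqref{eq:S2} applies.

\emph{Exit rule.}
By \eqref{eq:S1} and \eqref{eq:P3}, either $|z(xy)^{D+1}|\leq(1+\delta)C$ or $\theta^D\leq\eta^2$.
In the first case, $x'y'\leq xy$ gives $W_0(mx'y')\leq W_0(mxy)$.
In the second, $W_0(mx'y')\leq\eta|mxy|$.
Moreover, $W_0(ma_nb_n)\geq\theta e^{-3\eta}W_0(mxy)$ by \eqref{eq:S3}.
In both cases the defect is at most $(1-\theta e^{-3\eta}+\eta)|mxy|$.
The loss is at least $(e^{-3\eta}-1+\kappa)|mxy|$, and \eqref{eq:P2} applies.

\emph{Step 3: Conclusion.}
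By Lemma~\ref{lma:guard}, $\cF$ is separated in some $\cQ^N$.
The entry, step and exit rules of $\cQ^N$, with their displayed factorizations, satisfy the hypotheses of Lemma~\ref{lma:lock}.
Applying that lemma $n+1$ times, we obtain an extension of $\cQ^N$ in which $\cF$ is separated and
\begin{gather*}
x\otimes y\geq(a_1+N_1p_1)\otimes b_1,\qquad a_n\otimes(b_n+q_n)\geq x'\otimes y',\\
a_t\otimes(b_t+q_t)\geq(a_{t+1}+N_{t+1}p_{t+1})\otimes b_{t+1}\qquad(1\leq t<n).
\end{gather*}
By \eqref{eq:guard} and the merge rules, we also have
\[
(a_t+N_tp_t)\otimes b_t\geq a_t\otimes b_t+MN_tp_t\otimes q_t\geq a_t\otimes(b_t+q_t)
\]
for $1\leq t\leq n$.
Together, these inequalities give $x\otimes y\geq x'\otimes y'$.
\end{proof}

\section{A solid \texorpdfstring{$\Cu$}{Cu}-semiring with noninvertible evaluation map}
\label{sec:example}

We now iterate the extensions of the last two sections, and then complete the result to a $\Cu$-semiring.

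\begin{pgr}
\label{pgr:P}
We construct presentations $\cP_1,\cP_2,\ldots$, each extending the previous one.
The presentation $\cP_n$ will have variables $u_1,\ldots,u_n$ (among others) and the rule $1\to u_n$, and the pairs $(ku_k,u_{k+1})$ with $1\leq k<n$ will be separated in it.

Let $\cP_1$ have one variable $u_1$, of size $1/2$, and the rule $1\to u_1$.
Assume that $\cP_n$ is given.
For each of the finitely many monomials $m$ of $\cP_n$ of degree at most $n$, apply Theorem~\ref{thm:lift} with
\[
x=1,\qquad y=m,\qquad x'=u_nm,\qquad y'=u_n,
\]
keeping the above pairs separated.
Then apply Lemma~\ref{lma:unit} with $u=u_n$ and $k=n$.
Call the new variable $u_{n+1}$ and the resulting presentation $\cP_{n+1}$.

Let $P$ be the union of the polynomial semirings of the $\cP_n$, equipped with the union of their preorders.
Then $P$ is a countable, commutative, preordered semiring, and:
\begin{enumerate}
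\item[(i)] $u_n\leq u_{n+1}^2\leq u_{n+1}\leq1$ for all $n\geq1$;
\item[(ii)] $u_{k+1}\nleq ku_k$ for all $k\geq1$;
\item[(iii)] for each monomial $m$, the inequality $u_nm\otimes u_n\leq1\otimes m$ holds in $\cP_{n+1}$ for all large $n$.
\end{enumerate}
For (ii), note that an inequality in $P$ holds in $\cP_n$ for all large $n$.
\end{pgr}

\begin{pgr}
For $f,g\in P$, write $f\prec g$ if $f\leq u_ng$ for some $n$.
By (i), this relation is compatible with sums and products, it implies $f\leq g$, and $f'\leq f\prec g\leq g'$ implies $f'\prec g'$.
Moreover, $u_ng\prec u_{n+1}g\prec g$.

Let $R$ be the set of nonempty, downward hereditary subsets $I\subseteq P$ such that for all $f_1,f_2\in I$ there is $g\in I$ with $f_1,f_2\prec g$.
We order $R$ by inclusion, and we set
\begin{align*}
I+J&:=\{h: h\leq f+g\text{ for some }f\in I,\ g\in J\},\\
IJ&:=\{h: h\leq fg\text{ for some }f\in I,\ g\in J\}.
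\end{align*}
For $g\in P$, set $\iota(g):=\{f:f\prec g\}$.
By the properties of $\prec$, the sets $I+J$, $IJ$ and $\iota(g)$ belong to $R$.
\end{pgr}

\begin{lma}
\label{lma:completion}
With these operations, $R$ is a countably based, commutative $\Cu$-semiring, and $\iota\colon P\to R$ is an order-preserving, unital semiring homomorphism.
Every element of $R$ is the supremum of an increasing sequence in $\iota(P)$, and $\iota(g)=\sup_n\iota(u_ng)$ for all $g\in P$.
\end{lma}
\begin{proof}
Both operations are associative, commutative and order-preserving.
Distributivity holds because the elements of $R$ are upward directed.
The set $\iota(0)=\{0\}$ is the zero and the least element.
The set $\iota(1)$ is a unit, since each $f\in I$ satisfies $f\leq u_ng$ for some $n$ and some $g\in I$.
By (i), the map $\iota$ is additive and multiplicative, and $\iota(g)=\bigcup_n\iota(u_ng)$.
It clearly preserves the order.

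Suprema of increasing sequences in $R$ are unions, and both operations preserve them.
Since $P$ is countable, each $J\in R$ has a cofinal $\prec$-increasing sequence $(g_n)$, and then $J=\bigcup_n\iota(g_n)$.
Thus $I\ll J$ implies that $I\subseteq\iota(g)$ for some $g\in J$.
The converse also holds, since an increasing union that contains $g$ has a term that contains $g$, and hence $\iota(g)$.

In particular, $\iota(g_n)\ll\iota(g_{n+1})$ for all $n$.
As $\iota$ is a homomorphism, this description of $\ll$ also shows that sums and products preserve $\ll$ jointly.
\end{proof}

\begin{thm}
\label{thm:example}
The countably based $\Cu$-semiring $R$ is solid, and $1\not\ll\infty$ in $R$.
Further, $R$ is simple, while $\ihom{R,R}\otimes R$ is not.
In particular, neither $\counit_{R,R}$ nor $\pi_R\otimes\id_R$ is an isomorphism.
\end{thm}
\begin{proof}
The map $P\times P\to R\otimes R$ given by $(f,g)\mapsto\iota(f)\otimes\iota(g)$ is additive and order-preserving in each variable.
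Let $m$ be a monomial.
By \ref{pgr:P}(iii),
\[
\iota(u_nm)\otimes\iota(u_n)\leq1\otimes\iota(m)
\]
for all large $n$.
Passing to the supremum gives $\iota(m)\otimes1\leq1\otimes\iota(m)$, and applying the flip gives equality.
Taking sums and then suprema, we obtain $r\otimes1=1\otimes r$ for all $r\in R$.
Hence $R$ is solid by \ref{pgr:solid}, and it is simple by Lemma~\ref{lma:simple}.

Suppose that $1\ll\infty$.
The element $\iota(u_1)$ is nonzero, as it contains $u_1^2$.
By simplicity, there is $k\geq1$ with $1\leq k\iota(u_1)$, that is, $\iota(1)\subseteq\iota(ku_1)$.
Since $u_{k+1}\in\iota(1)$, we get $u_{k+1}\leq ku_1\leq ku_k$.
This contradicts \ref{pgr:P}(ii).

By Proposition~\ref{prp:necessary}, $\ihom{R,R}\otimes R$ is not simple.
It is therefore isomorphic neither to $R$ nor to $R\otimes R\cong R$.
\end{proof}

\begin{cor}
\label{cor:diagram}
Consider conditions {\rm(1)--(5)} from the introduction.
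One of them implies another for all $\Cu$-semirings if and only if this follows from
\[
(1)\Leftarrow(2)\Rightarrow(3)\Leftarrow(4)\Leftrightarrow(5).
\]
For $\Cu$-semirings satisfying {\rm(O5)}, we have
\[
(1)\Leftrightarrow(2)\Rightarrow(3)\Leftarrow(4)\Leftrightarrow(5).
\]
\end{cor}
\begin{proof}
The implications in the first display are proved in \cite[Theorem~5.23]{APT20b}.
By the same theorem, $\PPbar$ satisfies exactly (1), (2) and (3), and the Cuntz semiring of a $\mathrm{II}_1$-factor satisfies exactly (3), (4) and (5).
The $\Cu$-semiring of Theorem~\ref{thm:example} satisfies only (1).
These three examples exclude all other implications.
The second display follows from Theorem~\ref{thm:O5}.
\end{proof}

\begin{rmk}
The relation $1\ll\infty$ holds in $\PPbar$ and in every $\Cu$-semiring with compact unit.
Thus, the dichotomy obtained from \cite[Theorem~8.3.13]{APT18} does not extend to arbitrary solid $\Cu$-semirings.
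By Theorem~\ref{thm:O5}, no counterexample to \cite[Question~5.24]{APT20b} satisfies (O5).
In particular, none is the Cuntz semigroup of a $C^*$-algebra.
\end{rmk}

We do not know whether (O6) can take the place of (O5) in Theorem~\ref{thm:O5}.

\begin{qst}
Does every solid $\Cu$-semiring satisfying (O6) have property \eqref{eq:star}?
\end{qst}

\begin{thebibliography}{GHK+03}

\bibitem[APT18]{APT18}
R.~Antoine, F.~Perera, and H.~Thiel,
\emph{Tensor products and regularity properties of Cuntz semigroups},
Mem. Amer. Math. Soc. \textbf{251} (2018), no.~1199. arXiv:1410.0483.

\bibitem[APT20a]{APT20a}
R.~Antoine, F.~Perera, and H.~Thiel,
\emph{Abstract bivariant Cuntz semigroups},
Int. Math. Res. Not. IMRN (2020), 5342--5386. arXiv:1702.01588.

\bibitem[APT20b]{APT20b}
R.~Antoine, F.~Perera, and H.~Thiel,
\emph{Abstract bivariant Cuntz semigroups II},
Forum Math. \textbf{32} (2020), 45--62.
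Statement numbers refer to arXiv:1811.08689.

\bibitem[BK72]{BK72}
A.~K. Bousfield and D.~M. Kan,
\emph{The core of a ring},
J. Pure Appl. Algebra \textbf{2} (1972), 73--81.

\bibitem[CEI08]{CEI08}
K.~T. Coward, G.~A. Elliott, and C.~Ivanescu,
\emph{The Cuntz semigroup as an invariant for $C^*$-algebras},
J. Reine Angew. Math. \textbf{623} (2008), 161--193.

\bibitem[Cun78]{Cun78}
J.~Cuntz,
\emph{Dimension functions on simple $C^*$-algebras},
Math. Ann. \textbf{233} (1978), 145--153.

\bibitem[GHK+03]{GHK03}
G.~Gierz, K.~H. Hofmann, K.~Keimel, J.~D. Lawson, M.~Mislove, and D.~S. Scott,
\emph{Continuous lattices and domains},
Encyclopedia Math. Appl. \textbf{93}, Cambridge University Press, 2003.

\bibitem[Isb66]{Isb66}
J.~R. Isbell,
\emph{Epimorphisms and dominions},
Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 232--246.

\bibitem[RW10]{RW10}
M.~R{\o}rdam and W.~Winter,
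\emph{The Jiang--Su algebra revisited},
J. Reine Angew. Math. \textbf{642} (2010), 129--155.

\bibitem[Win11]{Win11}
W.~Winter,
\emph{Strongly self-absorbing $C^*$-algebras are $\mathcal{Z}$-stable},
J. Noncommut. Geom. \textbf{5} (2011), 253--264.

\end{thebibliography}

\end{document}
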